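\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,times}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Optimal inference for time series with outliers,\\ with applications to BNB autoregressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article determines how precisely a parameter of a stationary time series model can be estimated when $k$ of the $T$ observations have been replaced by arbitrary values. For smooth mixing models, and for $k$ of order at least $\sqrt T$ and smaller than $T$, the shortest equal-tailed confidence interval has half-length asymptotic to the infimum of $z\sigma(\psi)/\sqrt T+\gamma(\psi)k/T$. Here $z$ is the normal quantile, $\psi$ ranges over estimating functions of finitely many consecutive observations, $\sigma^2$ is the long-run variance, and $\gamma$ is the largest effect of one replacement. The lower bound holds for all estimators, and a one-step estimator attains it. This extends Huber's minimax theory from independent to dependent data, including models whose likelihood involves a recursive filter. When a fixed fraction of the sample is replaced, the optimal error is expressed through Ornstein's distance. The assumptions are verified for the linear and the score-driven beta negative binomial autoregressions, on parameter regions that contain the published estimates.
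\end{abstract}

\section{Introduction}

Time series of counts are commonly modeled by letting the conditional mean follow a recursion driven by past observations \citep{ferland,frt}. Such series often contain a few values far outside the range of the rest. \citet{gorgi} describes these values as tail events of a beta negative binomial (BNB) distribution. He combines this distribution with a linear recursion, or with a score-driven recursion \citep{ckl,harvey} that limits their effect on the filter. His theory of Maximum Likelihood (ML) estimation assumes that the extreme values come from the model. If they do not, one of them is enough to ruin the ML estimate (Remark \ref{rem:ml}). This raises a basic question: when some observations are wrong, how well can the parameters be estimated by any method?

For independent data the answer is classical. \citet{huber68} found the optimal confidence limits for a location parameter, and \citet{rieder} gives the asymptotic theory for general smooth models. The solution is to clip the score, which also gives the best balance between variance and gross-error sensitivity \citep{hampel}. For time series, a wrong value enters many terms of the likelihood, and with a recursive filter it enters all later terms. \citet{kunsch} solved Hampel's problem for autoregressions of order $p$, among estimators based on the $(p+1)$-dimensional empirical distribution. \citet{mrt} obtained related results for dynamic location and scale models. \citet{my} introduced influence functionals for replacement outliers and showed that moving average terms can make the influence of standard robust estimators unbounded. Qualitative robustness was studied by \citet{pkg} and \citet{bfy}. Particular robust procedures have been developed for ARMA models \citep{mpy} and for counts \citep{ef,kl}; see \citet{ls} and \citet{ys} for recent proposals. We know of no result that identifies the best performance over all estimators under replacement outliers, even for a Markov chain.

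In this article, we obtain such a result for a general class of stationary models. Up to $k_T$ observations may be replaced, at times and by values that depend on the whole sample. We show that the optimal half-length of an equal-tailed confidence interval for $v^\top\theta$ is
\begin{equation}\label{main}
(1+o(1))\,\inf_{\psi}\Big\{z\,\frac{\sigma_\theta(\psi)}{\sqrt T}+\gamma(\psi)\,\frac{k_T}{T}\Big\},
\end{equation}
where the infimum runs over bounded functions of finitely many consecutive observations with $\nabla_\theta\E_\theta\psi=v$. The optimal windows can be much longer than the order of the model, so restricting attention to the marginal that carries the likelihood can be arbitrarily inefficient.

The main difficulty is the lower bound, since clipping has no evident analogue for dependent data. We replace it by a projection of the score of a long block onto functions that are Lipschitz for the Hamming distance. The projection defines two least favorable laws. A Lindeberg replacement argument then shows that the outliers suffice to imitate these laws. Several ingredients are borrowed. The reduction to a least favorable pair is Huber's, and the use of convex duality is close to \citet{donoho}. The link between adversarial testing and transport distances appears in \citet{bcm}. Our moment bound for Lipschitz functions follows the coupling method of \citet{marton} and \citet{cckr}.

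Section \ref{s:pre} fixes notation, and Section \ref{s:mod} describes the models and the outliers. Section \ref{s:min} states the minimax theorems. Sections \ref{s:lin} and \ref{s:gas} apply them to the two BNB autoregressions. Section \ref{s:con} lists some limitations, and the Appendix contains the proofs.

\section{Preliminaries}\label{s:pre}

The observations take values in a Polish space $\Y$; for counts, $\Y=\mathbb N$. For $x,y\in\Y^n$, let $d(x,y)$ be the number of coordinates in which they differ. For a bounded Borel function $F$ on $\Y^n$, put
$$\Lip(F)=\sup\{|F(x)-F(y)|:d(x,y)=1\}.$$
We write $\mu(F)$ for an integral and $\|\mu\|$ for the total variation norm of a signed measure.

A \emph{local function} is a bounded Borel function $\psi$ of $l$ consecutive observations, for some $l\ge1$. We set $\psi_t=\psi(y_{t-l+1},\dots,y_t)$ and $\bar\psi_T=T^{-1}\sum_{t=l}^T\psi_t$. Its \emph{sensitivity} is
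$$\gamma(\psi)=\sup\Big|\sum_{t\in\mathbb Z}\big(\psi_t(x)-\psi_t(y)\big)\Big|,$$
where $x,y\in\Y^{\mathbb Z}$ differ in one coordinate. Fix $o\in\Y$. Extend $(y_1,\dots,y_n)$ by $o$ on both sides, and let $H_n^\psi=\sum_{t\in\mathbb Z}(\psi_t-\psi(o,\dots,o))$. Then $\Lip(H_n^\psi)\le\gamma(\psi)$. Moreover, $H_n^\psi$ differs from $n\bar\psi_n$ by a constant and two fixed bounded functions of the first and the last $l$ coordinates. Hence
\begin{equation}\label{shift}
|\bar\psi_T(x)-\bar\psi_T(y)|\le\{\gamma(\psi)\,d(x,y)+C_\psi\}/T .
\end{equation}

For a stationary process, let $\F_t=\sigma(y_s:s\le t)$ and
$$B_{t,j}=\sup_A\big|P\big((y_{t+j},y_{t+j+1},\dots)\in A\mid\F_t\big)-P\big((y_{t+j},y_{t+j+1},\dots)\in A\big)\big|.$$
The $\beta$-mixing coefficients are $\beta(j)=\E B_{0,j}$.

Finally, the BNB distribution with mean $\lambda>0$, dispersion $r>0$ and tail index $\alpha>1$ has probabilities
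\begin{equation}\label{pmf}
p(y|\lambda,r,\alpha)=\frac{\Gamma(y+r)\,\Gamma(y+b)\,\Gamma(\alpha+r)\,\Gamma(\alpha+b)}{y!\,\Gamma(r)\,\Gamma(b)\,\Gamma(\alpha)\,\Gamma(y+\alpha+r+b)},\qquad b=\frac{(\alpha-1)\lambda}{r}.
\end{equation}

\section{Time series models with outliers}\label{s:mod}

Let $\{P_\theta:\theta\in\Theta\}$ be stationary laws on $\Y^{\mathbb Z}$, with $\Theta\subset\mathbb R^p$ open, and let $P_\theta^n$ be the law of $n$ consecutive observations. In the assumptions, the constant $C$ may depend on a compact subset of $\Theta$ in which the parameters lie. The first assumption limits the dependence.

\begin{assumption}[mixing]\label{a1}
$\beta_\theta(j)\le Cj^{-5}$ for all $j\ge1$.
\end{assumption}

The second is a Taylor expansion in which $n$ observations carry information of order $n$.

\begin{assumption}[smoothness]\label{a2}
For all $n$ and $\theta$ there is a function $S_{n,\theta}:\Y^n\to\mathbb R^p$ with $\E_\theta|S_{n,\theta}|^2\le Cn$ and
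$$\big\|P^n_{\theta+u}-(1+u^\top S_{n,\theta})P^n_\theta\big\|\le C\big(n|u|^2+|u|^{3/2}\big).$$
\end{assumption}

It follows that $\E_\theta S_{n,\theta}=0$ and $\nabla\E_\theta F=\E_\theta[FS_{n,\theta}]$ for bounded $F$. This gradient is continuous in $\theta$, being a locally uniform limit of difference quotients.

\begin{assumption}[identifiability]\label{a3}
The laws $P_\theta$ are distinct. For each $\theta$, the matrix $\E_\theta[S_{n,\theta}S_{n,\theta}^\top]$ is nonsingular for some $n$.
\end{assumption}

These assumptions are in force throughout Sections \ref{s:mod} and \ref{s:min}.

The clean sample $y$ has law $P_\theta^T$, and we observe some $x\in\Y^T$ with $d(x,y)\le k_T$. This allows isolated outliers, patches, and outliers that look like ordinary values. The target is $v^\top\theta$ for a fixed $v\ne0$, and the rest of $\theta$ is unknown. Following \citet{huber68}, we judge an interval $\hat\vartheta\pm L$ by the larger of its two error probabilities,
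$$R_T(\hat\vartheta,L;\theta)=\max_{\pm}\,P_\theta\Big(\pm\big(\hat\vartheta(x)-v^\top\theta\big)>L\ \text{ for some $x$ with }d(x,y)\le k_T\Big).$$
The half-length $L$ may be a function of $x$. For Borel $\hat\vartheta$ and $L$, these events are analytic sets, so their probabilities are well defined.

For a local function, let $\sigma_\theta^2(\psi)=\sum_{t\in\mathbb Z}\Cov_\theta(\psi_0,\psi_t)$. By dominated convergence, this is continuous in $\theta$. The quantity that governs the problem is
$$\Lambda_\theta(a)=\inf\big\{a\,\sigma_\theta(\psi)+\gamma(\psi):\ \psi\text{ local},\ \nabla\E_\theta\psi=v\big\},\qquad a\ge0 .$$
It is the limit of the values of convex programs on blocks. For fixed $\theta$ and $a$, and $w\in\mathbb R^p$, define
$$N_n(w)=\inf\big\{a\sd_\theta(F)/\sqrt n+\Lip(F):\ F\text{ bounded on }\Y^n,\ \E_\theta[FS_{n,\theta}]=nw\big\}.$$

\begin{proposition}[block characterization]\label{p:block}
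The function $\Lambda_\theta$ is finite, positive and continuous on $[0,\infty)$. For large $n$, $N_n$ is a seminorm with $N_n(w)\le C|w|$. Furthermore, $N_n(v)\to\Lambda_\theta(a)$.
\end{proposition}

For independent observations, $\psi$ can be replaced by $\sum_t(\E[\psi_t|y_0]-\E\psi)$. This keeps the gradient and increases neither $\sigma$ nor $\gamma$, so we recover the classical problem for functions of one observation. Under dependence there is no such reduction.

\begin{remark}\label{rem:chain}
Consider the symmetric Markov chain on $\{0,1\}$ that switches with probability $\theta\le1/4$, and let $v=1$. An admissible function of two consecutive observations is $\mathbf 1\{y_{-1}\ne y_0\}$ plus an affine function. Comparing the changes $000\to010$ and $111\to101$ gives $\gamma\ge2$. Now let $j=\lfloor1/(2\theta)\rfloor$. The function $\mathbf 1\{y_{-j}\ne y_0\}/\{j(1-2\theta)^{j-1}\}$ is admissible and has $\gamma\le2e/j$. Thus, for small $\theta$, the least sensitivity among functions of pairs exceeds $\Lambda_\theta(0)$ by a factor of order at least $1/\theta$.
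\end{remark}

\section{Minimax estimation}\label{s:min}

Fix $z>0$ and let $\Phi$ be the standard normal distribution function. Thus $z=1.96$ corresponds to an equal-tailed 95\% interval. In Sections \ref{ss:low} and \ref{ss:up} we suppose that
\begin{equation}\label{regime}
\ep_T=k_T/T\to0,\qquad \sqrt T/k_T\to\kappa\in[0,\infty).
\end{equation}
By Proposition \ref{p:block}, the infimum in (\ref{main}) is then asymptotic to $\ep_T\Lambda_\theta(z\kappa)$.

\subsection{Lower bound}\label{ss:low}

No estimator can shorten this half-length by a fixed factor, even if $\theta$ is known to lie in a shrinking neighborhood of a given point.

\begin{theorem}[lower bound]\label{t:low}
Let (\ref{regime}) hold and let $\theta_0\in\Theta$. There is $M<\infty$ such that, for every $c\in(0,1)$ and every sequence of estimators,
$$\liminf_{T\to\infty}\ \sup_{|\theta-\theta_0|\le M\ep_T}R_T\big(\hat\vartheta_T,\ c\,\ep_T\Lambda_{\theta_0}(z\kappa);\ \theta\big)\ \ge\ \Phi(-cz)\ >\ \Phi(-z).$$
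\end{theorem}

The theorem also gives a bound for Hampel's problem that is valid for all estimators. Let $\kappa>0$. Suppose that, uniformly on these neighborhoods, $\sqrt T(\hat\vartheta_T(y)-v^\top\theta)$ is asymptotically $N(0,\sigma^2)$, and $k_T$ replacements move $\hat\vartheta_T$ by at most $(\gamma+o_P(1))\ep_T$. Letting $z$ vary, we obtain $a\sigma+\gamma\ge\Lambda_{\theta_0}(a)$ for all $a>0$.

\subsection{Attainment}\label{ss:up}

A single interval, which does not require knowledge of $\theta_0$, attains the bound at every parameter value.

\begin{theorem}[attainment]\label{t:up}
Let (\ref{regime}) hold and let $K\subset\Theta$ be compact. There are statistics $\hat\vartheta_T$ and $\hat L_T$ such that
$$\limsup_{T\to\infty}\ \sup_{\theta\in K}R_T(\hat\vartheta_T,\hat L_T;\theta)\le\Phi(-z).$$
Furthermore, if $\theta_0,\theta_T\in K$ and $|\theta_T-\theta_0|=O(\ep_T)$, then in $P_{\theta_T}$-probability
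$$\sup_{x:\,d(x,y)\le k_T}\Big|\frac{\hat L_T(x)}{\ep_T\Lambda_{\theta_0}(z\kappa)}-1\Big|\to0 .$$
\end{theorem}

The estimator starts from a minimum distance estimate $\tilde\theta$ based on bounded moments. It then adds to $v^\top\tilde\theta$ the centered sample mean of a local function that is nearly optimal at $\tilde\theta$.

\subsection{A fixed fraction of outliers}

When $k_T/T$ does not vanish, sampling error is negligible and the problem is one of identification. Put
$$\bar d(\theta,\theta')=\sup\{\E_\theta\psi-\E_{\theta'}\psi:\ \gamma(\psi)\le1\}.$$
By Kantorovich duality this is the distance of \citet{ornstein}, but we use only the displayed formula. For compact $K\subset\Theta$, let
$$\varpi(t)=\tfrac12\sup\{v^\top(\theta-\theta'):\ \theta,\theta'\in K,\ \bar d(\theta,\theta')\le t\}.$$
The next result is a time series version of the bias bounds of \citet{dl}.

\begin{theorem}[minimax bias]\label{t:fix}
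Let $k_T/T\to\ep\in(0,1)$. If $L>\varpi(2\ep)$, there are estimators with $\sup_{\theta\in K}R_T(\hat\vartheta_T,L;\theta)\to0$. If $L<\varpi(t)$ for some $t<2\ep$, then $\sup_{\theta\in K}R_T(\hat\vartheta_T,L;\theta)\to1$ for all estimators.
\end{theorem}

\section{The linear BNB autoregression}\label{s:lin}

Let $y_t$ given $\F_{t-1}$ have the distribution (\ref{pmf}) with mean $\lambda_t$, where
\begin{equation}\label{lin}
\lambda_{t+1}=\omega+\phi\lambda_t+\tau y_t,\qquad \theta=(r,\alpha,\omega,\phi,\tau)^\top .
\end{equation}
If $\phi+\tau<1$, there is a unique stationary solution with finite mean \citep[Theorems 3.1 and 5.1]{gorgi}. Let $I_\theta$ be the covariance matrix of its conditional score.

\begin{theorem}\label{t:lin}
On $\Theta=\{\alpha>1,\ r,\omega,\phi,\tau>0,\ \phi+\tau<1\}$, the model (\ref{lin}) satisfies Assumptions \ref{a1}--\ref{a3}. Hence Theorems \ref{t:low}--\ref{t:fix} apply. Moreover, $I_\theta$ is finite and positive definite, and
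\begin{equation}\label{cr}
\lim_{a\to\infty}\Lambda_\theta(a)/a=\big(v^\top I_\theta^{-1}v\big)^{1/2}.
\end{equation}
\end{theorem}

The counts need not have finite variance. By (\ref{cr}), the optimal length approaches that of the usual ML interval for clean data as $k_T/\sqrt T$ becomes small. On the other hand, $\Lambda_\theta(a)\ge a(v^\top I_\theta^{-1}v)^{1/2}+\Lambda_\theta(0)$, so a number of outliers of order $\sqrt T$ always has a cost.

\begin{remark}\label{rem:ml}
ML itself tolerates no arbitrary outlier. As $y\to\infty$, $\log p(y|\lambda,r,\alpha)=-(\alpha+1)\log y+O(1)$, uniformly on compact parameter sets. If the last observation is replaced by a value tending to infinity, the ML estimate of $\alpha$ therefore tends to the smallest value allowed. This is also true for the model of the next section.
\end{remark}

\section{The score-driven BNB autoregression}\label{s:gas}

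Let $s(y,f)=\partial\log p(y|e^f,r,\alpha)/\partial f$, and replace (\ref{lin}) by
\begin{equation}\label{gas}
f_{t+1}=\omega+\phi f_t+\tau s(y_t,f_t),\qquad\lambda_t=e^{f_t}.
\end{equation}

\begin{theorem}\label{t:gas}
Let $\Theta$ be the set where $\alpha>1$, $r,\phi,\tau>0$, $\omega\in\mathbb R$ and
\begin{equation}\label{region}
\phi+\tau\alpha/4<1,\qquad \tau(\alpha+r+1)/4<1+\phi .
\end{equation}
For $\theta\in\Theta$, the model (\ref{gas}) has a unique stationary law, and all conclusions of Theorem \ref{t:lin} hold.
\end{theorem}

For the Sydney narcotics series, \citet[Table 2]{gorgi} estimates $(\phi,\tau,r,\alpha)=(0.714,0.197,4.408,5.029)$ in (\ref{gas}). The two inequalities in (\ref{region}) then read $0.96<1$ and $0.51<1.71$. His estimates for the linear model satisfy $\phi+\tau=0.748$. Both fitted models are therefore covered. The ergodicity part of Theorem \ref{t:gas} uses standard tools for contracting filters; see \citet{ddm} and \citet{dn} for general results of this kind.

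\section{Conclusion}\label{s:con}

We have found the exact asymptotic cost of replacement outliers in smooth mixing time series models, and an estimator that achieves it. Some limitations remain. The bound $k_T$ must be specified. The constant is exact for Huber's criterion, and we make no such claim for quadratic loss. Outliers that are independent of the clean series might allow shorter intervals. Finally, the constant is given by a variational problem whose size grows quickly with the window. It would be useful to know how closely low-dimensional recursive filters can approach it.

\appendix
\section{Appendix}

\subsection{Proofs}

\begin{proof}[Proof of Proposition \ref{p:block}]
For a local function $\psi$, the description of $H_n^\psi$ in Section \ref{s:pre} gives
$$\nabla\E_\theta H_n^\psi=n\nabla\E_\theta\psi+O(1),\qquad \sd(H_n^\psi)/\sqrt n\to\sigma_\theta(\psi).$$
Applying this to linear combinations of the functions in Lemma \ref{l:sep}, we find that $\Lambda_\theta(a)<\infty$ and $N_n(w)\le C|w|$ for large $n$. The constraint defining $N_n$ is linear and the objective is a seminorm, so $N_n$ is a seminorm. If $\nabla\E_\theta\psi=v$, then
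$$N_n(v)\le a\sd(H_n^\psi)/\sqrt n+\gamma(\psi)+O(1/n).$$
Hence $\limsup N_n(v)\le\Lambda_\theta(a)$. Conversely, Lemma \ref{l:mix}(iii) gives $\Lambda_\theta(a)\le(1+Ca/\sqrt n)N_n(v)$. By Lemma \ref{l:mix}(i), $|\E[FS_{n,\theta}]|\le Cn\Lip(F)$, so $N_n(v)\ge|v|/C$. Finally, an infimum of nondecreasing affine functions is concave, nondecreasing and upper semicontinuous. It is therefore continuous on $[0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:low}]
Write $a=z\kappa$, $\ep=\ep_T$ and $k=k_T$, and put $n=\lfloor\ep^{-3/2}\rfloor$ and $m=\lceil T/n\rceil$. By (\ref{regime}),
$$n\to\infty,\qquad mn/T\to1,\qquad m/k\to0,\qquad mn=O(k^2).$$
Write $P=P^n_{\theta_0}$ and $S=S_{n,\theta_0}$, and let $\E$ denote expectation under $P$. Take $h$ and $G$ from Lemma \ref{l:proj}, and let $M$ be the bound on $|h|$. Fix $c<c_1<c_2<c_3<1$.

\smallskip\noindent\emph{Step 1: two hypotheses.}
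Let $\theta_\pm=\theta_0\pm c_1\ep h$ and $L=c\ep\Lambda_{\theta_0}(a)$. Since $v^\top h=N_n(v)\to\Lambda_{\theta_0}(a)$, we have $v^\top\theta_+-L>v^\top\theta_0>v^\top\theta_-+L$ for large $T$. Let $A_+$ be the set of $y$ such that $\hat\vartheta_T(x)\ge v^\top\theta_+-L$ whenever $d(x,y)\le k$. Let $A_-$ be the set of $y$ such that $\hat\vartheta_T(x)\le v^\top\theta_-+L$ whenever $d(x,y)\le k$. No $x$ is within distance $k$ of both sets. It suffices to prove that
\begin{equation}\label{goal}
P_{\theta_+}(A_+)+P_{\theta_-}(A_-)\le2\Phi(c_1z)+o(1),
\end{equation}
and then to let $c_1\downarrow c$. We may assume that both sets are nonempty and, by inner regularity, compact. The functions $D_\pm=d(\cdot,A_\pm)$ are then Borel and satisfy $\Lip(D_\pm)\le1$. We regard them as functions on $\Y^{mn}$ that ignore the coordinates after $T$.

\smallskip\noindent\emph{Step 2: least favorable laws for one block.}
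Let $\tilde G$ be $G\,\mathbf 1\{|G|\le n^{3/5}\}$ minus its mean. By Lemmas \ref{l:mix}(i) and \ref{l:proj}, $\E G^4\le Cn^2$. Hence
$$\E\tilde G^2\le a^2n,\qquad \|G-\tilde G\|_2\le Cn^{2/5},\qquad \ep\sup|\tilde G|=O(n^{-1/15}).$$
For large $T$, the measures $\nu_\pm=(1\pm c_1\ep\tilde G)P$ are therefore probabilities bounded by $2P$. Fix a sign, and write $\nu=\nu_\pm$ and $\mu=P^n_{\theta_\pm}$. By Assumption \ref{a2}, the remainder $\Delta=\mu-(1\pm c_1\ep h^\top S)P$ satisfies $\|\Delta\|\le Cn\ep^2$. Thus $\|\mu-P\|$ and $\|\mu-\nu\|$ are $O(\ep\sqrt n)=o(1)$.

Let $\Lip(F)\le1$ and $\E F=0$. By Lemma \ref{l:mix}(i), $F$ is concentrated within $O(\sqrt n)$ of its mean under both $P$ and $\mu$. Since $\|\mu-P\|\to0$, the two means differ by $O(\sqrt n)$. Consequently
\begin{equation}\label{four}
(P+\mu+\nu)(F^4)\le Cn^2 .
\end{equation}
We split at $|F|=U=n^{3/5}$ and use $|\Delta|\le\mu+P+C\ep|S|P$. As $\ep\sim n^{-2/3}$, this gives
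$$|\Delta(F)|\le C\big(Un\ep^2+n^2U^{-3}+\ep n^{3/2}U^{-1}\big)=O(n^{4/15})=o(n\ep).$$
Furthermore,
$$\mu(F)-\nu(F)=\pm c_1\ep\,\E[(h^\top S-G)F]\pm c_1\ep\,\E[(G-\tilde G)F]+\Delta(F).$$
The first term is at most $c_1n\ep$ in absolute value by Lemma \ref{l:proj}, and the second is $O(\ep n^{9/10})$. For large $T$, uniformly over such $F$, we conclude that
\begin{equation}\label{w}
|\mu(F)-\nu(F)|\le w:=c_2n\ep .
\end{equation}
Note that $w=o(\sqrt n)$, and that $mw\le c_3k$ for large $T$.

\smallskip\noindent\emph{Step 3: replacing the blocks one at a time.}
Choose a smooth nondecreasing function $\chi$ that equals $0$ on $(-\infty,0]$ and $1$ on $[(1-c_3)k,\infty)$, with $|\chi'|\le C/k$ and $|\chi''|\le C/k^2$. With $D=D_\pm$, define
$$u_j=\big(\nu^{\otimes j}\otimes\mu^{\otimes(m-j)}\big)\big(\chi(D-jw)\big),\qquad 0\le j\le m .$$
To compare $u_j$ with $u_{j-1}$, fix the coordinates outside block $j$. Write $D-(j-1)w=t+F$, where $t$ is a constant and $F$ is a function of that block with $\E F=0$ and $\Lip(F)\le1$. Taylor's formula gives
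\begin{align*}
|\chi(t+F)-\chi(t)-\chi'(t)F|&\le Ck^{-2}F^2,\\
\chi(t+F-w)-\chi(t+F)&\le-w\chi'(t)+Ck^{-2}w(|F|+w).
\end{align*}
It follows that
$$\nu\big(\chi(t+F-w)\big)-\mu\big(\chi(t+F)\big)\le\chi'(t)\{\nu(F)-\mu(F)-w\}+Ck^{-2}\{|\nu-\mu|(F^2)+w\,\nu(|F|)+w^2\}.$$
The first term is nonpositive by (\ref{w}). By (\ref{four}) and the Cauchy--Schwarz inequality, $|\nu-\mu|(F^2)\le Cn\|\nu-\mu\|^{1/2}$. The second term is thus $o(n/k^2)$, uniformly in $j$ and in the fixed coordinates. Summing over $j$ yields $u_m\le u_0+o(mn/k^2)=u_0+o(1)$.

Now $u_m\ge\nu^{\otimes m}(D>k)$. Lemma \ref{l:mix}(ii), applied to $\chi(D)$, gives $u_0\le1-P_{\theta_\pm}(A_\pm)+Cm/k$. Therefore
\begin{equation}\label{transfer}
P_{\theta_\pm}(A_\pm)\le\nu_\pm^{\otimes m}(D_\pm\le k)+o(1).
\end{equation}

\smallskip\noindent\emph{Step 4: a Gaussian testing problem.}
Put $X=c_1\ep\tilde G$. Then $\sup|X|\to0$ and $m\E X^2\le c_1^2\ep^2a^2mn$. This bound tends to $c_1^2z^2$ if $\kappa>0$, and it is zero if $\kappa=0$. Consider a subsequence along which $m\E X^2\to\varsigma^2$, where $0\le\varsigma\le c_1z$. The log-likelihood ratio of $\nu_+^{\otimes m}$ to $\nu_-^{\otimes m}$ is $\sum_{i\le m}\log\{(1+X_i)/(1-X_i)\}$. By Lindeberg's theorem, it converges under $\nu_\pm^{\otimes m}$ to $N(\pm2\varsigma^2,4\varsigma^2)$. The events $\{D_+\le k\}$ and $\{D_-\le k\}$ are disjoint. By the Neyman--Pearson lemma, the two probabilities on the right of (\ref{transfer}) sum to at most $2\Phi(\varsigma)+o(1)$. This proves (\ref{goal}).
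\end{proof}

\begin{proof}[Proof of Theorem \ref{t:up}]
Write $a=z\kappa$ and $\ep=\ep_T$. The symbols $O_P$ and $o_P$ are uniform over $\theta\in K$, with a supremum over $d(x,y)\le k_T$ taken inside the probability. For every local function $\psi$, inequality (\ref{shift}) and Lemma \ref{l:mix}(i) give $\bar\psi_T(x)-\E_\theta\psi=O_P(\ep)$. Take $g$ from Lemma \ref{l:sep}, and let $\tilde\theta$ be a measurable minimizer of $|\bar g_T(x)-\E_{\theta'}g|$ over $\theta'\in K$. Then $\tilde\theta-\theta=O_P(\ep)$.

We first choose nearly optimal functions that vary continuously with $\theta$. Let $W_\theta$ be a continuous left inverse of the Jacobian of $\E_\theta g$. For local $\psi$, put
$$\psi^\theta=\psi+(v-\nabla\E_\theta\psi)^\top W_\theta\,g,\qquad J_\psi(\theta)=a\sigma_\theta(\psi^\theta)+\gamma(\psi^\theta).$$
The function $\psi^\theta$ satisfies the constraint in the definition of $\Lambda_\theta(a)$, and it equals $\psi$ if $\psi$ already does. Hence $\Lambda_\theta(a)=\inf_\psi J_\psi(\theta)$, and each $J_\psi$ is continuous on $K$. For each rational $\rho$, the open cover of $\{\Lambda_\theta(a)<\rho\}$ by the sets $\{J_\psi<\rho\}$ has a countable subcover. Thus there is a sequence $\psi_1,\psi_2,\dots$ such that $\Lambda_\theta(a)=\inf_iJ_{\psi_i}(\theta)$ on $K$.

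Fix $j$ and let $J^{(j)}=\min_{i\le j}J_{\psi_i}+1/j$. Let $\Psi_\theta$ be the average of $\psi_1^\theta,\dots,\psi_j^\theta$ with weights proportional to $(J^{(j)}(\theta)-J_{\psi_i}(\theta))_+$. Then $\Psi_\theta=\ell(\theta)^\top q$, where $q$ is a fixed vector of local functions and $\ell$ is continuous. The function $\Psi_\theta$ satisfies the constraint at $\theta$. By convexity, $a\sigma_\theta(\Psi_\theta)+\gamma(\Psi_\theta)\le J^{(j)}(\theta)$. Define
$$\hat\vartheta_T=v^\top\tilde\theta+\ell(\tilde\theta)^\top\big(\bar q_T(x)-\E_{\tilde\theta}q\big),\qquad \hat L_T=\ep\,\{J^{(j)}(\tilde\theta)+1/j\}.$$
The constraint gives $\ell(\tilde\theta)^\top(\E_{\tilde\theta}q-\E_\theta q)=v^\top(\tilde\theta-\theta)+o_P(\ep)$. Therefore
$$\hat\vartheta_T-v^\top\theta=\ell(\theta)^\top\big(\bar q_T(x)-\E_\theta q\big)+o_P(\ep).$$
Put $Z_T=\sqrt T\,\ell(\theta)^\top(\bar q_T(y)-\E_\theta q)$. By (\ref{shift}), outside an event of vanishing probability, an error in direction $\pm$ requires
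\begin{equation}\label{err}
\pm Z_T>\sqrt T\ep\,\{a\sigma_\theta(\Psi_\theta)+1/(2j)\}.
\end{equation}
Along any sequence of parameters converging to $\theta^*\in K$, $Z_T$ is asymptotically $N(0,\sigma^2_{\theta^*}(\Psi_{\theta^*}))$. To see this, use blocks of length $T^{2/3}$ separated by gaps of length $T^{1/3}$. By Assumption \ref{a1}, the gaps are negligible and the blocks are within $o(1)$ of independence in total variation. Lemma \ref{l:mix}(i) gives Lyapunov's condition.

If $\kappa>0$, then $\sqrt T\ep a\to z$. If $\kappa=0$, the threshold in (\ref{err}) diverges. In both cases the probability of (\ref{err}) is at most $\Phi(-z)+o(1)$, uniformly on $K$.

Finally, let $j=j_T\to\infty$ so slowly that this bound persists and the oscillation of $J^{(j_T)}$ over distances $\sqrt\ep$ tends to zero. Under $P_{\theta_T}$, we have $|\tilde\theta-\theta_0|\le\sqrt\ep$ for all admissible $x$, with probability tending to one. Since $J^{(j)}(\theta_0)\to\Lambda_{\theta_0}(a)$, the claim about $\hat L_T$ follows.
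\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fix}]
Let $L>\varpi(2\ep)$. The pairs in $K^2$ with $v^\top(\theta-\theta')\ge2L$ form a compact set on which $\bar d>2\ep$. Hence there are $\xi>0$ and finitely many local functions $\psi^i$, with $\gamma(\psi^i)\le1$, such that $\max_i|\E_\theta\psi^i-\E_{\theta'}\psi^i|>2\ep+2\xi$ for all these pairs. Let
$$\hat K=\{\theta'\in K:\ \max_i|\bar\psi^i_T(x)-\E_{\theta'}\psi^i|\le\ep+\xi\}.$$
The range of $v^\top\theta'$ on $\hat K$ is shorter than $2L$. By (\ref{shift}) and Lemma \ref{l:mix}(i), with probability tending to one uniformly on $K$, the true parameter lies in $\hat K$ for all admissible $x$. The midpoint of this range is the required estimator; its value when $\hat K$ is empty is immaterial.

For the converse, choose $\theta_\pm\in K$ with $v^\top(\theta_+-\theta_-)>2L$ and $\bar d(\theta_+,\theta_-)<2\ep$. Define $A_\pm$ and $D_+$ as in Step 1 above. Since no point is within distance $k_T$ of both sets, $D_+>2k_T$ on $A_-$. Suppose that both probabilities $P_{\theta_\pm}(A_\pm)$ stay away from zero along a subsequence. Lemma \ref{l:mix}(i) then gives
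$$\E_{\theta_-}D_+-\E_{\theta_+}D_+\ge2k_T-O(\sqrt T).$$
But $D_+/T$ is a local function with sensitivity at most one, so the left side is at most $T\bar d(\theta_+,\theta_-)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:lin} and \ref{t:gas}]
Parameters range over a compact set. The constants $C$ and $\varrho<1$ are uniform on it and may change from line to line. In both models we write $f_t=\log\lambda_t$. In (\ref{lin}), $\lambda_t$ is bounded below by a positive constant and has bounded mean. In (\ref{gas}), $s$ is bounded and $\phi<1$, so $f_t$ stays in a compact interval. We take all initial states in these ranges.

\smallskip\noindent\emph{Step 1: mixing.}
Two filters that read the same data approach each other geometrically. This is clear for (\ref{lin}). For (\ref{gas}), Lemma \ref{l:bnb}(i) and (\ref{region}) give $|\phi+\tau\partial_fs|\le\varrho$. Let $Q_\lambda$ be the law of $(y_t)_{t\ge1}$ when $\lambda_1=\lambda$. Since $s$ is bounded,
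\begin{equation}\label{lr}
Q_\lambda\le e^{C|\lambda-\lambda'|}Q_{\lambda'} .
\end{equation}
We claim that for every event $A$ determined by $(y_t)_{t>j}$,
\begin{equation}\label{forget}
|Q_\lambda(A)-Q_{\lambda'}(A)|\le C\varrho^j(\lambda+\lambda').
\end{equation}
The BNB distribution increases stochastically with its mean \citep[Lemma A.7]{gorgi}. In (\ref{lin}), the quantile coupling therefore gives $\E|\lambda_{j+1}-\lambda'_{j+1}|\le(\phi+\tau)^j|\lambda-\lambda'|$. Together with (\ref{lr}), this proves (\ref{forget}).

For (\ref{gas}) we use a standard cone argument. Let $\mathcal P$ be the transition operator of $f_t$ on its interval, which has length $R$. Let $\mathcal C_B$ be the set of positive functions with $B$-Lipschitz logarithm. Then $\mathcal P\mathcal C_B\subset\mathcal C_{B'}$ with $B'=\sup|s|+\varrho B$, and $B'<B$ for large $B$. Put $\xi=(1-B'/B)e^{-B'R}$. If $V\in\mathcal C_{B'}$, then almost everywhere
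$$|V'|\le B'V\le B(V-\xi\sup V),$$
so $V-\xi\sup V\in\mathcal C_B$. By iteration, if $U\in\mathcal C_B$ and $U\le1$, then $\mathcal P^jU$ is a constant plus a function with values in $[0,(1-\xi)^j]$. By (\ref{lr}), for large $B$ the probability of any event, as a function of the initial state, is either zero or in $\mathcal C_B$. This proves (\ref{forget}). A stationary law exists because $\mathcal P$ is a Feller operator on a compact interval. It is unique by (\ref{forget}), since the state is a function of past observations.

In both models, (\ref{forget}) gives $\beta(j)\le C\varrho^j$.

\smallskip\noindent\emph{Step 2: conditional scores.}
Consider a filter started at a value that does not depend on the parameter and has bounded mean. In (\ref{gas}), its first two parameter derivatives are bounded, by the contraction and Lemma \ref{l:bnb}(ii). In (\ref{lin}), write $\lambda_t=\sum_i\phi^iw_{t,i}$, where each $w_{t,i}$ is either $\omega+\tau y_{t-1-i}$ or the initial value. The first two derivatives of $\lambda_t$, divided by $\lambda_t$, are at most
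$$C\sum_i(1+i)^2\min(1,C\phi^iw_{t,i}).$$
The $L^q$ norm of the minimum is at most $(C\phi^i)^{1/q}$. Thus in both models the first two derivatives of $f_t$ have bounded moments of all orders. By Lemma \ref{l:bnb}(ii), so do the first two derivatives of the conditional log-likelihood.

Let $\dot l_t$ be the stationary conditional score. Let $\dot l_t^{(i)}$ be the score from a filter started $i$ steps earlier with zero derivative, either at the true state or at a fixed point. Then
\begin{equation}\label{scoref}
\|\dot l_t-\dot l_t^{(i)}\|_2\le C\varrho^i .
\end{equation}
For (\ref{gas}), this follows from the contraction and Lemma \ref{l:bnb}(ii). For (\ref{lin}), the differences in $\lambda_t$ and $\nabla\lambda_t$ are geometrically small in $L^1$. The difference of the scores is then geometrically small in $L^{1/2}$, and interpolation with the higher moments gives (\ref{scoref}).

For a centered $\F_t$-measurable variable $X$ with $t\le0$, the covariance inequality of \citet{davydov} gives
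\begin{equation}\label{dav}
\|\E[X|y_1,\dots,y_n]\|_2\le C\beta(1-t)^{1/4}\|X\|_4 .
\end{equation}
Hence $S_{n,\theta}=\sum_{t\le n}\E[\dot l_t|y_1,\dots,y_n]$ converges in $L^2$. The score from a filter started at a fixed point at time $1$ is a function of $y_1,\dots,y_n$. So (\ref{scoref}) and (\ref{dav}) yield
\begin{equation}\label{Sn}
\Big\|S_{n,\theta}-\sum_{t=1}^n\dot l_t\Big\|_2\le C .
\end{equation}
The $\dot l_t$ are martingale differences. Therefore $\E|S_{n,\theta}|^2\le Cn$ and $\E[S_{n,\theta}S_{n,\theta}^\top]/n\to I_\theta$.

\smallskip\noindent\emph{Step 3: smoothness.}
It suffices to consider small $u$. Run the stationary process with parameter $\theta$ up to time $-j$, and continue from the current state with parameter $\theta+u$. Let $\mu_u$ be the resulting law of $(y_1,\dots,y_n)$. By (\ref{forget}), $\|\mu_u-P^n_{\theta+u}\|\le C\varrho^j$.

The second derivative of the likelihood of $(y_{1-j},\dots,y_n)$ is the likelihood times the sum of the squared score and the Hessian of the log-likelihood. By Step 2, its integral in absolute value is at most $C(n+j)$. Taylor's formula gives
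$$\|\mu_u-(1+u^\top S')P_\theta^n\|\le C(n+j)|u|^2,\qquad S'=\sum_{t=1-j}^n\E\big[\dot l_t^{(t+j-1)}\,\big|\,y_1,\dots,y_n\big].$$
Using (\ref{dav}) for $t\le-j/2$ and (\ref{scoref}) for $t>-j/2$, we obtain $\|S'-S_{n,\theta}\|_2\le C\varrho^{j/2}$. Taking $j$ to be a large multiple of $\log(1/|u|)$ proves Assumption \ref{a2}.

\smallskip\noindent\emph{Step 4: identifiability.}
Let $(X_t,Z_t)$ be $(\lambda_t,y_t)$ in (\ref{lin}) and $(f_t,s(y_t,f_t))$ in (\ref{gas}). Given the past, $Z_t$ is nondegenerate. Hence $X_t$ and $b_t=(\alpha-1)\lambda_t/r$ are not constant, and $1,X_t,Z_t$ are linearly independent.

Suppose that $P_\theta=P_{\theta'}$. Lemma \ref{l:bnb}(iii) gives $\alpha=\alpha'$ and $\{r,b_t\}=\{r',b_t'\}$ almost surely. Since $b_t$ is not constant, $r=r'$, and so $\lambda_t=\lambda_t'$. Subtracting the two recursions gives $\theta=\theta'$.

Suppose next that $u^\top\dot l_t=0$ almost surely, and let dots denote derivatives in direction $u$. Since $b_t\ne r$ with positive probability, Lemma \ref{l:bnb}(iii) gives $\dot r=\dot\alpha=0$, and then $\dot b_t=0$ almost surely. Differentiating the recursion gives $\dot\omega+\dot\phi X_t+\dot\tau Z_t=0$, so $u=0$. Thus $I_\theta$ is positive definite, and Assumption \ref{a3} holds.

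\smallskip\noindent\emph{Step 5: proof of (\ref{cr}).}
The limit in (\ref{cr}) equals $\inf\sigma_\theta(\psi)$ over admissible $\psi$. The Cram\'er--Rao inequality for $n\bar\psi_n$, with $n\to\infty$, shows that this is at least $(v^\top I_\theta^{-1}v)^{1/2}$.

Conversely, let $u=I_\theta^{-1}v$. Let $F$ be $u^\top S_{n,\theta}$ clipped to $[-n,n]$. By (\ref{Sn}) and the bound $\|\sum_{t=1}^n\dot l_t\|_4\le C\sqrt n$, we have $\|F-\sum_{t=1}^nu^\top\dot l_t\|_2\le C$. Hence $\Var F=nu^\top I_\theta u+O(\sqrt n)$ and $\E[FS_{n,\theta}]/n\to v$. The copies of $F$ on adjacent blocks have covariance $O(\sqrt n)$. The covariances with the other blocks sum to $o(1)$ by geometric mixing. By Lemma \ref{l:mix}(iii), $\sigma_\theta^2(F/n)\le v^\top I_\theta^{-1}v+o(1)$. Adding a vanishing linear combination of the functions in Lemma \ref{l:sep} makes $F/n$ admissible.
\end{proof}

\subsection{Lemmas}

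\begin{lemma}\label{l:mix}
Under Assumption \ref{a1}, the following hold uniformly for $\theta$ in a compact set.
\begin{enumerate}
\item[(i)] For $F$ on $\Y^n$, $\|F-\E F\|_4\le C\sqrt n\,\Lip(F)$.
\item[(ii)] For $F$ on $\Y^{mn}$, $|P_\theta^{mn}(F)-(P_\theta^n)^{\otimes m}(F)|\le Cm\Lip(F)$.
\item[(iii)] For $F$ on $\Y^n$, let $F^i=F(y_{(i-1)n+1},\dots,y_{in})$. The local function $\psi=F/n$ satisfies $\gamma(\psi)\le\Lip(F)$ and
$$n\sigma_\theta^2(\psi)\le\Var F+2\sum_{i\ge1}|\Cov(F^0,F^i)|\le\{\sd(F)+C\Lip(F)\}^2 .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lip(F)\le1$, and put $\tilde F_t=\int F(y_1,\dots,y_t,y')P_\theta^{n-t}(dy')$. Replace the arguments $y_{t+1},y_{t+2},\dots$ of $F$ by $o$, one at a time. The $j$-th difference is bounded by one and depends on the future only through $y_{t+j},y_{t+j+1},\dots$. Hence
\begin{equation}\label{tele}
|\E[F|\F_t]-\tilde F_t|\le2\sum_{j\ge1}B_{t,j}.
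\end{equation}
Since $0\le B_{t,j}\le1$, we have $\|B_{t,j}\|_q\le\beta(j)^{1/q}$, so the right side is bounded in $L^4$. Also, $|\tilde F_t-\tilde F_{t-1}|\le1$ and $\tilde F_0=\E F$. Thus $\E[F|\F_0]-\E F$ and the martingale differences $\E[F|\F_t]-\E[F|\F_{t-1}]$ are bounded in $L^4$. Burkholder's inequality gives (i).

For (ii), take expectations in (\ref{tele}) at the start of the last block. This makes that block independent of the others at a cost of $2\sum_j\beta(j)$. Since $\Lip(\tilde F_t)\le1$, we can repeat the argument.

In (iii), the bound on $\gamma$ holds because each coordinate belongs to $n$ windows. A sum of consecutive $\psi_t$ is, up to end terms, the average of $n$ sums over disjoint blocks. Minkowski's inequality gives the first variance bound. The argument for (\ref{tele}) gives $\|\E[F^i|\F_0]-\E F\|_2\le2\sum_{j>(i-1)n}\beta(j)^{1/2}$. The sum over $i\ge1$ is at most $2\sum_jj\beta(j)^{1/2}<\infty$, and the second bound follows.
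\end{proof}

\begin{lemma}\label{l:sep}
Let Assumptions \ref{a2} and \ref{a3} hold, and let $K\subset\Theta$ be compact. There is a vector $g$ of local functions such that the Jacobian of $\E_\theta g$ has rank $p$ on $K$, and $|\E_\theta g-\E_{\theta'}g|\ge c|\theta-\theta'|$ on $K$ for some $c>0$.
\end{lemma}

\begin{proof}
At each $\theta$, Assumption \ref{a3} provides $p$ local functions whose means have a nonsingular Jacobian. They have both properties on an open neighborhood of $\theta$. Cover $K$ by finitely many such neighborhoods. The pairs in $K^2$ that do not lie in a common neighborhood form a compact set disjoint from the diagonal. Each such pair is separated by the mean of a local function. By continuity, finitely many functions suffice.
\end{proof}

\begin{lemma}\label{l:proj}
Let Assumptions \ref{a1}--\ref{a3} hold. Fix $\theta$ and $a\ge0$, and write $S=S_{n,\theta}$. For large $n$ there are $h\in\mathbb R^p$ and a bounded function $G$ on $\Y^n$, with $\E G=0$, such that
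$$v^\top h=N_n(v),\qquad |h|\le C,\qquad \E G^2\le a^2n,\qquad \Lip(G)\le C,$$
and $|\E[(h^\top S-G)F]|\le n\Lip(F)$ for every bounded $F$.
\end{lemma}

\begin{proof}
By Proposition \ref{p:block} and the Hahn--Banach theorem, there is $h$ with $v^\top h=N_n(v)$ and $|w^\top h|\le N_n(w)$ for all $w$. Thus $|h|\le C$. Taking $w=\E[FS]/n$ gives
\begin{equation}\label{dual}
\E[F\,h^\top S]\le a\sqrt n\sd(F)+n\Lip(F).
\end{equation}
Let $G$ minimize
$$\mathcal Q(F)=\E(h^\top S-F)^2+2n\Lip(F)$$
over bounded centered $F$. A minimizer exists. Indeed, a minimizing sequence has bounded Lipschitz constants, is therefore uniformly bounded, and is Cauchy in $L^2$ by the parallelogram law. Pass to a subsequence that converges almost everywhere and whose Lipschitz constants converge. Its pointwise upper limit is a minimizer.

For centered $F$, the inequality $\mathcal Q(G+tF)\ge\mathcal Q(G)$ with $t\to0$ gives $|\E[(h^\top S-G)F]|\le n\Lip(F)$. This extends to all bounded $F$ because $h^\top S-G$ is centered. Differentiating $\mathcal Q(tG)$ at $t=1$ gives $\E G^2=\E[G\,h^\top S]-n\Lip(G)$. By (\ref{dual}), this is at most $a\sqrt n\,\|G\|_2$. Finally, $2n\Lip(G)\le\mathcal Q(0)\le Cn$.
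\end{proof}

\subsection{A lemma on the BNB probabilities}

\begin{lemma}\label{l:bnb}
Let $l=\log p(y|e^f,r,\alpha)$ and $s=\partial_fl$.
\begin{enumerate}
\item[(i)] The function $s$ is strictly increasing in $y$, $|s|\le\alpha+r$, and $-(\alpha+r+1)/4\le\partial_fs\le\alpha/4$.
\item[(ii)] For $(r,\alpha)$ in a compact set, the second derivatives of $l$ and of $s$ in $(f,r,\alpha)$ are bounded, and $|\partial_rl|+|\partial_\alpha l|\le C\log(2+y+e^f)$.
\item[(iii)] The distribution (\ref{pmf}) determines $\alpha$ and the unordered pair $\{r,b\}$. If the derivative of $l$ in direction $(\dot r,\dot\alpha,\dot b)$ vanishes for all $y$, then $\dot\alpha=\dot r+\dot b=0$. If in addition $b\ne r$, then $\dot r=\dot b=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c\ge1$ and $w>0$, put
$$E_c(w)=(\log\Gamma)'(w+c)-(\log\Gamma)'(w)=\sum_{j\ge0}\Big(\frac1{w+j}-\frac1{w+j+c}\Big)=\int_0^\infty e^{-wt}\,\frac{1-e^{-ct}}{1-e^{-t}}\,dt .$$
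Then $s=bE_\alpha(b)-bE_{\alpha+r}(b+y)$, and $E_c$ is strictly decreasing. The ratio in the integral is the slope of a chord of the convex function $u^c$. It is therefore nonincreasing in $t$ and lies in $[1,c]$. Hence $wE_c(w)$ is nondecreasing and at most $c$. It follows that $bE_c(b+y)$ lies in $[0,c]$ and is nondecreasing in $b$.

Let $\zeta(t)=bt/(b+t)^2$, which increases from $0$ to $1/4$ and then decreases to $0$. With $i=\lfloor c\rfloor$, the series gives
$$b\,\partial_b\{bE_c(b+y)\}=\sum_{j<i}\zeta(y+j)+\sum_{j\ge0}\{\zeta(y+j+i)-\zeta(y+j+c)\}.$$
The last sum is the integral of $-\zeta'$ over a union of disjoint intervals, so it is at most $1/4$. The whole expression is thus at most $(c+1)/4$, and at most $c/4$ when $y=0$. Since $\partial_f=b\,\partial_b$, this proves (i).

The integral also gives $|\partial_w^j\partial_c^{j'}E_c(w)|\le Cw^{-j-1}$. So all derivatives of $s$ in $(\log b,r,\alpha)$ are bounded. At fixed $b$, the first derivatives of $l$ in $(r,\alpha)$ are sums of digamma functions, and the second derivatives are sums of trigamma functions. Their arguments are bounded away from zero and are at most $y+\alpha+r+b$. Since $\log b=f+\log\{(\alpha-1)/r\}$, part (ii) follows.

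Finally,
$$\frac{(y+1)\,p(y+1|\lambda,r,\alpha)}{p(y|\lambda,r,\alpha)}=\frac{(y+r)(y+b)}{y+\alpha+r+b}.$$
No factor cancels, so the zeros and the pole of this rational function determine $\{r,b\}$ and $\alpha$. If the directional derivative of $l$ vanishes for all $y$, then
$$\frac{\dot r}{y+r}+\frac{\dot b}{y+b}=\frac{\dot\alpha+\dot r+\dot b}{y+\alpha+r+b}.$$
Comparing residues proves (iii).
\end{proof}

\end{document}
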